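\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CX}{\mathcal X}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\KP}{KP}

\begin{document}

\title[Ext algebras for standard modules]{A short computation of two extension algebras for standard modules over KLR algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buursma, Kleshchev and Steinberg determined the Yoneda algebra of the standard modules over a KLR algebra $R_\theta$ when $\theta$ is a positive root of type $A$ and when $\theta$ is arbitrary of type $A_2$. We give shorter proofs of both theorems, over the integers and with both gradings. The first reduces to a quiver with two vertices. For the second, one application of the Mackey theorem gives the Ext groups, and degrees then determine the product. Only two-term resolutions and their tensor products are used, and no cocycle is lifted to a chain map.
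\end{abstract}

\maketitle

\section{Introduction}

Let $R_\theta$ be the Khovanov--Lauda--Rouquier (KLR) algebra \cite{KL,R} of type $A_\infty$ attached to an element $\theta$ of the positive root lattice. We work over a principal ideal domain $\kk$, for instance $\Z$. Order the positive roots $\alpha_i+\dots+\alpha_j$ lexicographically by $(i,j)$, and let $\KP(\theta)$ be the set of Kostant partitions of $\theta$, that is, of weakly decreasing sequences of positive roots with sum $\theta$. Each $\pi\in\KP(\theta)$ labels a graded \emph{standard module} $\Delta(\pi)$, see \cite{BKM,Kat}. The Yoneda algebra of these modules is the category $\CE_\theta$ with objects $\KP(\theta)$ and morphisms
$$\CE_\theta(\rho,\sigma)=\bigoplus_m\CE^m_\theta(\rho,\sigma),\qquad \CE^m_\theta(\rho,\sigma):=\Ext^m_{R_\theta}(\Delta(\rho),\Delta(\sigma)).$$
Besides the homological grading it has a KLR grading, whose shift is denoted by $q$.

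Theorems~\ref{TA} and~\ref{TB} below are the two main theorems of Buursma, Kleshchev and Steinberg \cite{BKS2}. Our contribution is the proofs.

\subsection{Positive roots}

Let $\theta$ be a positive root of height $l$. To $\rho=(\beta_1,\dots,\beta_u)\in\KP(\theta)$ attach the set $D_\rho\subseteq[1,l-1]$ of heights of the partial sums $\beta_1+\dots+\beta_k$ with $1\le k<u$, and the graded ring
$$\CX^\rho:=\kk[x_1,\dots,x_l]/(x_k-x_{k+1}\mid k\in[1,l-1]\setminus D_\rho),\qquad \deg x_k=2.$$
For $D_\rho\subseteq D_\sigma$, let $\mathtt p^\sigma_\rho:\CX^\sigma\to\CX^\rho$ be the quotient map.

\begin{MainTheorem}\label{TA}
Let $\theta$ be a positive root. Then $\CE_\theta^m(\rho,\sigma)=0$ unless $D_\rho\subseteq D_\sigma$ and $m=|D_\sigma\setminus D_\rho|$. In the remaining case there are isomorphisms $\CE_\theta^m(\rho,\sigma)\cong q^{-m}\CX^\rho$, under which the composite of $g\in\CE_\theta(\sigma,\tau)$ and $f\in\CE_\theta(\rho,\sigma)$ is $\mathtt p_\rho^\sigma(g)f$.
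\end{MainTheorem}

\subsection{Type $A_2$}

Let $\theta=a\alpha_1+b\alpha_2$. We identify an integer $r\in[0,\min\{a,b\}]$ with the Kostant partition $(\alpha_2^{b-r},(\alpha_1+\alpha_2)^r,\alpha_1^{a-r})$. Write $\Lambda_n$ for the ring of symmetric polynomials in $n$ variables of degree $2$, and $\Lambda_{n_1,\dots,n_k}:=\Lambda_{n_1}\otimes\dots\otimes\Lambda_{n_k}$. For $r\ge s$, put
$$\omega(r,s):=-(r-s)(1+a+b-2r),\qquad \Lambda(r,s):=q^{\omega(r,s)}\Lambda_{b-r,\,r-s,\,s,\,a-r}.$$
An element of $\Lambda(r,s)$ is written $f(B,U,C,A)$, where $B,U,C,A$ are sets of variables of sizes $b-r$, $r-s$, $s$, $a-r$. For $r\ge s\ge t$, $g\in\Lambda(s,t)$ and $f\in\Lambda(r,s)$, define $g\diamond f\in\Lambda(r,t)$ by
\begin{equation}\label{EDiamond}
(g\diamond f)(B,W,C,A):=\sum_{\substack{W=U\sqcup V\\ |U|=r-s}}
\frac{g(B\cup U,V,C,A\cup U)\,f(B,U,V\cup C,A)}{\prod_{x\in U,\,y\in V}(x-y)}.
\end{equation}
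This is a polynomial by Lemma~\ref{LPartial}. The product is associative, since both bracketings of a triple product give the same sum over decompositions of $W$ into three parts. In particular $\Lambda(r,s)$ is a $(\Lambda(s,s),\Lambda(r,r))$-bimodule, with
\begin{equation}\label{EBimodule}
h\diamond f\diamond h'=h(B\cup U,C,A\cup U)\,f(B,U,C,A)\,h'(B,U\cup C,A).
\end{equation}

\begin{MainTheorem}\label{TB}
Let $\theta=a\alpha_1+b\alpha_2$. Then $\CE^m_\theta(r,s)=0$ unless $m=r-s\ge0$. For $r\ge s$ there are isomorphisms $\CE_\theta^{r-s}(r,s)\cong\Lambda(r,s)$, under which the composite of $g\in\CE_\theta(s,t)$ and $f\in\CE_\theta(r,s)$ is $g\diamond f$.
\end{MainTheorem}

In \cite{BKS2} the product is specified by three properties: it is balanced over $\Lambda(s,s)$ and right linear over $\Lambda(r,r)$ for the actions (\ref{EBimodule}), and it takes the Schur polynomials $s_\mu(V)$, $s_\lambda(U)$ to the polynomial $(s_\mu\star s_\lambda)(W)$ defined in (\ref{EStar}). The product (\ref{EDiamond}) has these properties, so the two definitions agree.

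\subsection{Formality}

In both theorems, $\CE_\theta(\rho,\sigma)$ is free over $\kk$ and lies in a single homological degree, which is additive under composition. As observed in \cite{BKS2}, an $A_\infty$-operation $m_n$ of degree $2-n$ must then vanish for $n\ne2$, so $\CE_\theta$ is intrinsically formal. That paper also gives a non-formal example in type $A_3$, which we do not revisit.

\subsection{Earlier work and the structure of the paper}

The only earlier proofs known to us are those of \cite{BKS2}. For Theorem~\ref{TB}, they start from the divided power resolutions constructed in the companion paper \cite{BKS1}. Diagram calculations then identify the Hom complexes with Koszul complexes, lift cocycles to chain maps, and compose the lifts. We use no result of either paper.

After the preliminaries of Section~\ref{SPrelim}, Section~\ref{SRoot} proves Theorem~\ref{TA} by a Morita equivalence and the K\"unneth formula. Section~\ref{SA2} proves Theorem~\ref{TB}. There we replace standard modules by induction products of root modules, and move the factors $\Delta(\alpha_1+\alpha_2)$ of the target to the right end. With the factors in this order, every Mackey section has cohomology only in degree $r-s$ (Proposition~\ref{PMackey}). This determines the bimodules $\CE_\theta(r,s)$. Their degrees leave only one possible product up to a scalar, and the same proposition shows that the scalar is a unit.

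Several ingredients are borrowed. Computing Ext by Frobenius reciprocity and the Mackey theorem is the method of \cite{Mc,BKM}. The induced power of the resolution (\ref{ERes}) occurs in \cite{BKS1}, and Koszul complexes are central to \cite{BKS2}. Lemma~\ref{LCommute} is a small instance of the $R$-matrices of \cite{KKK}; see also \cite{KKOP}. Splitting a bimodule filtration over a fraction field is familiar from Soergel bimodules \cite{So}. The description of $R_\theta$ in \S\ref{SSMorita} is elementary, and we claim no novelty for it.

\section{Preliminaries}\label{SPrelim}

\subsection{Basic notation}

Modules are graded, with $(qL)_n=L_{n-1}$, and $\Ext$ includes classes of all KLR degrees. The graded rank of a graded free $\kk$-module is denoted $\dim_q$. We put $[n]:=(q^n-q^{-n})/(q-q^{-1})$ and $[n]^!:=[1]\cdots[n]$. Then
\begin{equation}\label{EPoincare}
\sum_{w\in\Sg_n}q^{-2\ell(w)}=q^{-\binom n2}[n]^!,\qquad
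\dim_q\Lambda_n=\frac{q^{-\binom n2}}{(1-q^2)^n[n]^!}.
\end{equation}

\subsection{Symmetric polynomials}

We use the classical facts that $\Lambda_n$ is a polynomial ring, that $\kk[x_1,\dots,x_n]$ is graded free of finite rank over $\Lambda_n$, and that so is $\Lambda_{m,n}$ over $\Lambda_{m+n}$. For $h\in\Lambda_{m,n}$ and $W=\{x_1,\dots,x_{m+n}\}$, set
$$\partial h:=\sum_{W=U\sqcup V,\ |U|=m}\frac{h(U,V)}{\prod_{x\in U,\,y\in V}(x-y)}.$$

\begin{Lemma}\label{LPartial}
The map $\partial$ is a $\Lambda_{m+n}$-linear surjection $\Lambda_{m,n}\to\Lambda_{m+n}$ of degree $-2mn$. For any composition $\nu$, every $(\Lambda_{m+n}\otimes\Lambda_\nu)$-linear map $\Lambda_{m,n}\otimes\Lambda_\nu\to\Lambda_{m+n}\otimes\Lambda_\nu$ of degree $-2mn$ equals $c(\partial\otimes1)$ for some $c\in\kk$.
\end{Lemma}

\begin{proof}
Write Schur polynomials as quotients of determinants \cite[\S I.3]{Mac}. Laplace expansion gives the well-known formula (cf.\ \cite[Proposition 2.9]{KLMS})
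\begin{equation}\label{EStar}
\partial\big(s_\lambda(U)s_\mu(V)\big)=\det(x_i^{k_j})\big/\det(x_i^{j-1})=:s_\mu\star s_\lambda,
\end{equation}
where
$$(k_1,\dots,k_{m+n})=(\mu_n,\mu_{n-1}+1,\dots,\mu_1+n-1,\ \lambda_m,\lambda_{m-1}+1,\dots,\lambda_1+m-1).$$
This is a symmetric polynomial, and it equals $1$ for $\mu=\varnothing$ and $\lambda=(n^m)$. Linearity and the degree are clear, so the first assertion holds.

By (\ref{EPoincare}), the graded rank of $\Lambda_{m,n}$ over $\Lambda_{m+n}$ is a polynomial with leading term $q^{2mn}$. A map of degree $-2mn$ therefore kills all members of a homogeneous basis but one, and sends that one to a scalar. So these maps form a free $\kk$-module of rank one. It is generated by $\partial\otimes1$, because this map is onto.
\end{proof}

\subsection{KLR algebras}

Let $\theta$ have height $d$. The algebra $R_\theta$ is generated by commuting elements $y_1,\dots,y_d$, elements $\psi_1,\dots,\psi_{d-1}$, and orthogonal idempotents $1_\bi$ with sum $1$, indexed by the words $\bi=i_1\cdots i_d$ with $\sum_k\alpha_{i_k}=\theta$. The remaining relations are $y_k1_\bi=1_\bi y_k$, $\psi_k1_\bi=1_{s_k\bi}\psi_k$, $\psi_k\psi_j=\psi_j\psi_k$ for $|k-j|>1$, and
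\begin{align*}
(\psi_ky_j-y_{s_k(j)}\psi_k)1_\bi&=\delta_{i_k,i_{k+1}}(\delta_{j,k+1}-\delta_{j,k})1_\bi,\\
\psi_k^21_\bi&=\begin{cases}0&\text{if }i_k=i_{k+1},\\ (i_{k+1}-i_k)(y_k-y_{k+1})1_\bi&\text{if }|i_k-i_{k+1}|=1,\\ 1_\bi&\text{otherwise,}\end{cases}\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)1_\bi&=\begin{cases}(i_{k+1}-i_k)1_\bi&\text{if }i_k=i_{k+2}=i_{k+1}\pm1,\\0&\text{otherwise.}\end{cases}
\end{align*}
We have $\deg y_k=2$, and $\deg\psi_k1_\bi=-2,1,0$ in the three cases of the quadratic relation. As usual, $\psi_k$ is pictured as a crossing and $y_k$ as a dot, on strands coloured by $\bi$. Choosing reduced expressions defines elements $\psi_w$ for $w\in\Sg_d$. The \emph{basis theorem} \cite[Theorem 2.5]{KL} says that the $\psi_wy_1^{k_1}\cdots y_d^{k_d}1_\bi$ form a $\kk$-basis of $R_\theta$.

\subsection{Induction and restriction}

We write $L_1\circ\dots\circ L_k$ for the module induced from the outer tensor product $L_1\boxtimes\dots\boxtimes L_k$ over a parabolic subalgebra $R_{\theta_1}\otimes\dots\otimes R_{\theta_k}$. By the basis theorem, it is the direct sum of the spaces $\psi_w\otimes L_1\otimes\dots\otimes L_k$, over the \emph{shuffles} $w$: the permutations in which strands from the same factor do not cross. Induction is exact and left adjoint to the exact restriction functor, so Frobenius reciprocity holds for $\Ext$.

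We need the \emph{Mackey theorem} \cite[Proposition 2.18]{KL}; see \cite[\S2.4]{Mc} for several factors and \cite[\S2.2]{BKM} for the explicit isomorphisms. It is a consequence of the basis theorem and holds over $\kk$. It says that the restriction of $L_1\circ\dots\circ L_k$ to another parabolic subalgebra has a filtration, natural in the $L_i$, whose sections are indexed by the shortest double coset representatives $u$ for the two parabolic subgroups. To obtain the section for $u$, restrict each $L_i$ according to the blocks to which $u$ sends its strands, regroup the pieces block by block, and induce within each block. Here the class of $\psi_u\otimes v_1\otimes\dots\otimes v_k$ corresponds to the regrouped tensor.

\subsection{Standard modules}

For a positive root $\beta=\alpha_i+\dots+\alpha_j$, the module $\Delta(\beta)$ is a free right $\kk[x]$-module on a vector $v_\beta$ of degree $0$ and word $i(i+1)\cdots j$. Each $y_k$ acts as $x$ and each $\psi_k$ as zero. We call $x$ the \emph{variable} of $\Delta(\beta)$.

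For $\pi=(\beta_1^{m_1},\dots,\beta_k^{m_k})$ with $\beta_1>\dots>\beta_k$, put
$$M(\pi):=\Delta(\beta_1)^{\circ m_1}\circ\dots\circ\Delta(\beta_k)^{\circ m_k}.$$
The right action of the variables of the factors extends to the tensor product of the nil-Hecke algebras of ranks $m_1,\dots,m_k$, see \cite[\S3.2]{BKM}. By definition, $\Delta(\pi)$ is the summand of $q^{\sum_i\binom{m_i}2}M(\pi)$ cut out by the tensor product of the idempotents $x_2x_3^2\cdots x_{m_i}^{m_i-1}\tau_{w_0}$. The nil-Hecke algebra of rank $m$ is a matrix algebra over its centre $\Lambda_m$. Hence, as in \cite[Lemma 3.10]{BKM},
\begin{equation}\label{EDivided}
M(\pi)\cong[m_1]^!\cdots[m_k]^!\,\Delta(\pi)\quad\text{as $(R_\theta,\Lambda_{m_1,\dots,m_k})$-bimodules.}
\end{equation}

\subsection{Rescaling}

The following observation spares us all sign calculations.

\begin{Lemma}\label{LRescale}
Let $\CE,\CF$ be $\kk$-linear categories whose objects form the same poset, with a least element $o$, and which have no nonzero morphisms $\rho\to\sigma$ unless $\rho\ge\sigma$. Assume that $\CF(\rho,\sigma)$ is free and nonzero for $\rho\ge\sigma$, and that $\CF(\sigma,\tau)\otimes\CF(\rho,\sigma)\to\CF(\rho,\tau)$ is onto for $\rho\ge\sigma\ge\tau$. Suppose that isomorphisms $\iota_{\rho\sigma}:\CF(\rho,\sigma)\to\CE(\rho,\sigma)$ satisfy
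$$\iota_{\sigma\tau}(g)\,\iota_{\rho\sigma}(f)=c_{\rho\sigma\tau}\,\iota_{\rho\tau}(gf)$$
with units $c_{\rho\sigma\tau}\in\kk$. Then the maps $c_{\rho\sigma o}^{-1}\iota_{\rho\sigma}$ form an isomorphism of categories.
\end{Lemma}

\begin{proof}
There is a nonzero triple product $\rho\to\sigma\to\tau\to o$ in $\CF$. Associativity applied to it gives $c_{\sigma\tau o}c_{\rho\sigma o}=c_{\rho\sigma\tau}c_{\rho\tau o}$. This says that the rescaled maps preserve composition.
\end{proof}

\section{The case of a positive root}\label{SRoot}

Shifting indices, we may assume that $\theta=\alpha_1+\dots+\alpha_l$. Write $R:=R_\theta$.

\subsection{A Morita equivalence}\label{SSMorita}

Each colour now occurs once in each word. So dots slide through crossings and the braid relations hold exactly. Let $t_i$ be the central element which puts a dot on the strand of colour $i$. Set $z_i:=t_i-t_{i+1}$ and
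$$T:=\kk[t_1,\dots,t_l]=\kk[t_1,z_1,\dots,z_{l-1}].$$
For a word $\bi$, let $C(\bi)$ be the set of $i\in[1,l-1]$ such that $i+1$ precedes $i$ in $\bi$.

The $T$-module $1_\bj R1_\bi$ is free on $\psi_{\bj,\bi}:=\psi_w1_\bi$, where $w\bi=\bj$. In this element the strands $i$ and $i+1$ cross precisely for $i$ in the symmetric difference $C(\bi)\triangle C(\bj)$. Undoing a double crossing produces the factor $z_i$ if the colours are $i$ and $i+1$, in either order, and the factor $1$ otherwise. By induction on the number of crossings in $\psi_{\bk,\bj}$, we get
\begin{equation}\label{EProduct}
\psi_{\bk,\bj}\psi_{\bj,\bi}=\psi_{\bk,\bi}\prod z_i,
\end{equation}
where $i$ runs over $(C(\bi)\triangle C(\bj))\cap(C(\bj)\triangle C(\bk))$.

For $\pi\in\KP(\theta)$, let $\bi_\pi$ be the word of the generator of $\Delta(\pi)=M(\pi)$. Then $C_\pi:=C(\bi_\pi)$ consists of the $i$ such that $\alpha_i$ and $\alpha_{i+1}$ lie in different parts of $\pi$, and $\pi\mapsto C_\pi$ is a bijection onto the subsets of $[1,l-1]$. Put
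$$T^\pi:=T/(z_i\mid i\notin C_\pi),\qquad e:=\sum_\pi1_{\bi_\pi}.$$

Let $H$ be the path algebra of the quiver $0\rightleftarrows1$, with both arrows in degree $1$. Denote its vertex idempotents by $e_0,e_1$, and let $z$ be the sum of the two paths of length two. Then $z$ is central, and $e_jHe_i$ is free over $\kk[z]$ on the shortest path $p_{j,i}$. We have $p_{k,j}p_{j,i}=zp_{k,i}$ if $i\ne j\ne k$, and $p_{k,j}p_{j,i}=p_{k,i}$ otherwise. Let $N_1:=He_1$, and let $N_0:=\kk$ be the quotient of $He_0$ by the paths of positive length. Finally, put $\pi(i):=1$ for $i\in C_\pi$ and $\pi(i):=0$ for $i\notin C_\pi$.

\begin{Lemma}\label{LMorita}
The functor $L\mapsto eL$ is a graded Morita equivalence between $R$ and $eRe\cong\kk[t_1]\otimes H^{\otimes(l-1)}$. It takes $\Delta(\pi)$ to $\kk[t_1]\otimes N_{\pi(1)}\otimes\dots\otimes N_{\pi(l-1)}$.
\end{Lemma}

\begin{proof}
If $C(\bi)=C_\pi$, then $1_\bi=\psi_{\bi,\bi_\pi}\psi_{\bi_\pi,\bi}$ by (\ref{EProduct}). Hence $ReR=R$. Identify $z_i$ with $z$ in the $i$th copy of $H$. By (\ref{EProduct}), the $T$-linear bijection
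$$\psi_{\bi_\rho,\bi_\pi}\mapsto1\otimes p_{\rho(1),\pi(1)}\otimes\dots\otimes p_{\rho(l-1),\pi(l-1)}$$
is an isomorphism of graded algebras.

The word $\bi_\rho$ is a shuffle of the words of the parts of $\pi$ if and only if $C_\rho\subseteq C_\pi$. So the quotient $1_{\bi_\rho}\Delta(\pi)$ of $T\psi_{\bi_\rho,\bi_\pi}$ is $T^\pi\psi_{\bi_\rho,\bi_\pi}$ in this case, and zero otherwise. The stated tensor product is the same quotient of $eR1_{\bi_\pi}$.
\end{proof}

\subsection{The category $\CE_\theta$}

\begin{proof}[Proof of Theorem~\ref{TA}]
The module $N_1$ is projective, and $N_0$ has the resolution $0\to qHe_1\to He_0\to N_0\to0$. It follows that the only nonzero Ext groups among them are
$$\Ext_H^0(N_0,N_0)=\kk,\qquad\Ext_H^0(N_1,N_1)=\kk[z],\qquad\Ext_H^1(N_0,N_1)=q^{-1}\kk,$$
with $z$ acting as zero on the first and the third. The Hom complexes and their cohomology are free over $\kk$, so Lemma~\ref{LMorita} and the K\"unneth formula give
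$$\CE_\theta(\rho,\sigma)\cong\kk[t_1]\otimes\bigotimes_{i=1}^{l-1}\Ext_H^*(N_{\rho(i)},N_{\sigma(i)}).$$
This vanishes unless $C_\rho\subseteq C_\sigma$. In that case it is $q^{-m}T^\rho$, in homological degree $m=|C_\sigma\setminus C_\rho|$. It is generated over $T$ by a tensor product $\xi_{\rho\sigma}$ of identity maps and of copies of a fixed generator of $\Ext^1_H(N_0,N_1)$.

Composition is $T$-bilinear, and is computed factor by factor up to the Koszul sign. Thus $\xi_{\sigma\tau}\xi_{\rho\sigma}=\pm\xi_{\rho\tau}$. Lemma~\ref{LRescale} removes the signs; here $\rho\ge\sigma$ means $C_\rho\subseteq C_\sigma$. Finally, $D_\rho=\{l-i\mid i\in C_\rho\}$, so $x_k\mapsto t_{l+1-k}$ identifies $\CX^\rho$ with $T^\rho$.
\end{proof}

\section{The case of type $A_2$}\label{SA2}

Let $\theta=a\alpha_1+b\alpha_2$ and $R:=R_\theta$. Put $\gamma:=\alpha_1+\alpha_2$, $\Gamma:=\Delta(\gamma)$ and $P_i:=\Delta(\alpha_i)$. For a word $\bi$, the module $P_\bi:=P_{i_1}\circ P_{i_2}\circ\cdots$ is the projective module generated by $1_\bi$. Thus
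$$M(r)=P_2^{\circ(b-r)}\circ\Gamma^{\circ r}\circ P_1^{\circ(a-r)}.$$
The basis theorem gives a projective resolution
\begin{equation}\label{ERes}
0\longrightarrow qP_{21}\xrightarrow{\ \cdot\psi_1\ }P_{12}\longrightarrow\Gamma\longrightarrow0.
\end{equation}

\subsection{Reordering the factors}

\begin{Lemma}\label{LCommute}
There is an isomorphism $\Gamma\circ P_1\cong qP_1\circ\Gamma$ which respects the variable $x$ of $\Gamma$ and the variable $x'$ of $P_1$.
\end{Lemma}

\begin{proof}
Let $v$ be the generator of $P_1\circ\Gamma$. It has word $112$, and $\psi_2v=0$. The vector $v':=\psi_2\psi_1v$ has word $121$ and degree $-1$, and the relations give
$$\psi_1v'=\psi_2\psi_1\psi_2v=0,\qquad y_1v'=y_2v'=v'x,\qquad y_3v'=v'x'.$$
So there is a bimodule map $\Gamma\circ P_1\to qP_1\circ\Gamma$ taking the generator to $v'$. It takes the shuffle basis over $\kk[x,x']$ to
$$v',\qquad\psi_2v'=v+\psi_1v\,(x'-x),\qquad\psi_1\psi_2v'=\psi_1v.$$
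These vectors form a basis, since $v,\psi_1v,v'$ is the shuffle basis of $P_1\circ\Gamma$.
\end{proof}

Repeated use of the lemma gives an isomorphism, respecting all variables,
\begin{equation}\label{EReorder}
M(s)\cong q^{s(a-s)}P_{2^{b-s}1^{a-s}}\circ\Gamma^{\circ s}.
\end{equation}

\subsection{The Mackey filtration}

Fix $r$ and $s$, and let $N:=P_\bi\circ\Gamma^{\circ s}$, where $\bi$ is \emph{any} word with $a-s$ letters $1$ and $b-s$ letters $2$. We regard $N$ as a product of $a+b-s$ factors $P_1$, $P_2$, $\Gamma$, and write $v$ for its generator. Let $X$ and $Y$ be the polynomial rings in the variables of the factors of $M(r)$ and of $N$, respectively.

The module $M(r)$ is induced from the subalgebra
$$R':=R_{\alpha_2}^{\otimes(b-r)}\otimes R_\gamma^{\otimes r}\otimes R_{\alpha_1}^{\otimes(a-r)}.$$
Its tensor factors divide the $a+b$ positions into $b-r$ \emph{left positions}, $r$ consecutive pairs which we call \emph{boxes}, and $a-r$ \emph{right positions}. Each of these carries one variable of $X$.

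We view $u\in\Sg_{a+b}$ as a diagram whose strands begin at the factors of $N$ and end at these positions. Call $u$ \emph{admissible} if
\begin{itemize}
\item two strands which begin at the same factor, or end in the same box, do not cross;
\item the left positions receive colour $2$, the right positions receive colour $1$, and each box receives one strand of each colour.
\end{itemize}
A factor $\Gamma$ \emph{fills} a box if both of its strands end there. An admissible $u$ is \emph{good} if every factor $\Gamma$ fills a box and the colours in all other boxes read $21$. For good $u$, let $\phi_u:Y\to X$ send the variable of each factor to the variable of the position or box where it ends. Note that $\phi_u$ determines $u$, and that no $u$ is good if $r<s$.

\begin{Proposition}\label{PMackey}
We have $\Ext_R^n(M(r),N)=0$ for $n\ne r-s$. The $(Y,X)$-bimodule $\Ext_R^{r-s}(M(r),N)$ has a filtration with one section for each good $u$. This section is $q^{\deg(\psi_uv)-(r-s)}X$, with $Y$ acting through $\phi_u$.
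\end{Proposition}

\begin{proof}
Resolve each factor $\Gamma$ of $M(r)$ by (\ref{ERes}) and apply Frobenius reciprocity. Then $\Ext^*_R(M(r),N)$ is the cohomology of $K(\operatorname{Res}_{R'}N)$, where $K$ is the following exact functor. For an $R'$-module $L$, the complex $K(L)$ is the total complex of an $r$-dimensional cube. Its vertices are the $2^r$ word spaces of $L$. Its edges in the direction of a box are the maps $1_{12}L\to q^{-1}1_{21}L$ given by the crossing in that box.

The variables of $X$ act on the $R'$-module from which $M(r)$ is induced by central elements of $R'$: the dots at the left and right positions, and the dots of colour $1$ in the boxes. So their action on $\Ext$ is induced by the action of these elements on $L$.

By the Mackey theorem, $\operatorname{Res}_{R'}N$ has a $Y$-stable filtration with sections $L_u$ indexed by the admissible $u$. A $Y$-basis of $L_u$ is obtained from $\psi_uv$ by applying the crossings in any subset of the boxes not filled by a $\Gamma$. In $L_u$, a dot at the end of a strand of $\psi_uv$ acts as the variable of the factor where the strand begins. Therefore $K(L_u)$ is, up to shift, a tensor product over $Y$ of $r$ complexes in degrees $0$ and $1$, one for each box:
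\begin{enumerate}
\item $Y\to0$, if the box is filled by a $\Gamma$;
\item $Y\xrightarrow{\,1\,}Y$, if it is not filled by a $\Gamma$ and its colours read $12$;
\item $Y\xrightarrow{\,x-x'\,}Y$, if its colours read $21$.
\end{enumerate}
In (3), $x$ and $x'$ are the variables of the factors where the strands of colours $1$ and $2$ begin, and the map comes from the quadratic relation.

We claim that if $u$ is not good, then some box has type (2), so that $K(L_u)$ is contractible. If every $\Gamma$ fills a box, this holds by definition. Otherwise, take the \emph{rightmost} $\Gamma$ which does not fill a box. Its strand of colour $2$ ends to the right of its strand of colour $1$. So it cannot end at a left position, and must end in a box. The strand of colour $1$ in that box begins either at a $P_1$ or at another $\Gamma$ which does not fill a box. In both cases it begins further left. The two strands do not cross, so the box reads $12$. This proves the claim.

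If $u$ is good, there are $s$ boxes of type (1) and $r-s$ of type (3). The differences $x-x'$ involve disjoint pairs of variables, so they form a regular sequence, and they generate $\ker\phi_u$. Hence the Koszul complex $K(L_u)$ has cohomology only in degree $r-s$, where it is $Y/\ker\phi_u\cong X$, generated by $\psi_uv$ with the shift $q^{-(r-s)}$.

Thus every $K(L_u)$ has cohomology only in degree $r-s$, and the long exact sequences give the result.
\end{proof}

\subsection{The bimodule $\CE_\theta(r,s)$}

The ring $\Lambda(r,r)=\Lambda_{b-r,r,a-r}$ acts on $\Delta(r)$, so $\CE_\theta(r,s)$ is a $(\Lambda(s,s),\Lambda(r,r))$-bimodule. For $r\ge s$, the actions (\ref{EBimodule}) define a ring homomorphism
\begin{equation}\label{EOnto}
\begin{split}
p:\Lambda(s,s)\otimes\Lambda(r,r)&\to\Lambda_{b-r,r-s,s,a-r},\\
h\otimes h'&\mapsto h(B\cup U,C,A\cup U)\,h'(B,U\cup C,A).
\end{split}
\end{equation}
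It is onto. Indeed, its image contains the symmetric polynomials in each of $B$, $C$, $A$ and $U\cup C$. So it also contains the coefficients of
$$\prod_{x\in U}(1+x\zeta)=\prod_{x\in U\cup C}(1+x\zeta)\Big/\prod_{x\in C}(1+x\zeta).$$

\begin{Theorem}\label{TBimodule}
We have $\CE^n_\theta(r,s)=0$ unless $n=r-s\ge0$. For $r\ge s$, there is an isomorphism of graded bimodules $\iota_{rs}:\Lambda(r,s)\to\CE_\theta^{r-s}(r,s)$.
\end{Theorem}

\begin{proof}
The vanishing follows from (\ref{EDivided}), (\ref{EReorder}) and Proposition~\ref{PMackey}. Let $m:=r-s\ge0$, and put
$$S:=\Lambda_{b-r,m,s,a-r},\qquad E:=\CE_\theta^m(r,s),\qquad\hat E:=\Ext_R^m(M(r),M(s)).$$
By (\ref{EDivided}), we have a bimodule isomorphism
\begin{equation}\label{EHat}
\hat E\cong[b-r]^![r]^![a-r]^!\,[b-s]^![s]^![a-s]^!\,E.
\end{equation}
We apply Proposition~\ref{PMackey} with $\bi=2^{b-s}1^{a-s}$. It shows that $\hat E$ is free over $X$. So $E$ is projective over $\Lambda(r,r)$, and free over $\kk$.

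\smallskip
\emph{Step 1: $\dim_qE=\dim_q\Lambda(r,s)$.} A good $u$ amounts to a triple $(w_1,w_2,w)$. The permutations $w_1\in\Sg_{a-s}$ and $w_2\in\Sg_{b-s}$ give the order in which the strands of the $P_1$'s and of the $P_2$'s end. The permutation $w\in\Sg_r$ is increasing on $[1,m]$, and the $j$th factor $\Gamma$ fills box number $w(m+j)$. Then
$$\deg(\psi_uv)=-2\ell(w_1)-2\ell(w_2)+\tbinom m2-s(a-r)-2\ell(w).$$
Here the first two terms count crossings of single strands of equal colour. Single strands of different colours cross once for each pair of unfilled boxes. Each $\Gamma$ crosses the $a-r$ strands ending at right positions, in degree $-1$ each. Each inversion of $w$ is a crossing of a $\Gamma$ with the two strands ending in another box, and has degree $-2$.

By (\ref{EPoincare}), the sum of $q^{-2\ell(w)}$ over these $w$ is $q^{\binom m2-\binom r2}[r]^!/[m]^!$. Sum over all good $u$, multiply by $q^{s(a-s)-m}\dim_qX$, and use (\ref{EHat}). The result is
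$$\dim_qE=\frac{q^{\,sm-m+2\binom m2-\binom r2-\binom{a-s}2-\binom{b-s}2}}{(1-q^2)^{a+b-r}\,[b-r]^![m]^![s]^![a-r]^!}.$$
Now use (\ref{EPoincare}) and the identity $\binom{k+m}2=\binom k2+\binom m2+km$ for $k=s$, $a-r$, $b-r$. They turn the right-hand side into $q^{-m(1+a+b-2r)}\dim_qS$, as required.

\smallskip
\emph{Step 2: the bimodule action on $E$ factors through $p$.} Given a good $u$, divide the variables of $X$ into sets $B,U,C,A$, belonging to the left positions, the unfilled boxes, the filled boxes and the right positions. Then $h\otimes h'$ acts on the section for $u$ as multiplication by the polynomial in (\ref{EOnto}). So $\ker p$ kills every section of $\hat E$.

Let $F$ be the fraction field of $X$. The commutative ring $Y$ acts $F$-linearly on $\hat E\otimes_XF$, with one-dimensional sections whose characters $\phi_u$ are pairwise distinct. Hence this space is the direct sum of its sections, and $\ker p$ kills it. As $\hat E$ is free over $X$, it embeds in $\hat E\otimes_XF$. So $\ker p$ kills $\hat E$ and $E$.

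\smallskip
\emph{Step 3: $E$ is free of rank one over $S$.} By Step~1, the lowest component of $E$ has degree $\omega(r,s)$ and is free over $\kk$ on one element $\xi$. By Step~2 we can define a bimodule map $\iota_{rs}:\Lambda(r,s)\to E$ by $f\mapsto f\xi$.

Reduce modulo any maximal ideal of $\kk$, and indicate this by a bar. Since $\bar E$ is projective over $\overline{\Lambda(r,r)}$ and $\bar\xi\ne0$, the annihilator of $\bar\xi$ in $\bar S$ meets $\overline{\Lambda(r,r)}$ in zero. But $\bar S$ is a domain which is integral over this subring, so the annihilator is zero. Thus $\bar\iota_{rs}$ is injective, and by Step~1 it is bijective. In each degree, $\iota_{rs}$ is therefore a square matrix whose determinant lies in no maximal ideal. So it is an isomorphism.
\end{proof}

\subsection{The category $\CE_\theta$}

\begin{Lemma}\label{LSplit}
For $r\ge s\ge t$, there is a class $\eta\in\Ext_R^{s-t}(M(s),M(t))$ such that composition with $\eta$ is a split injection of $\kk$-modules
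$$\Ext_R^{r-s}(M(r),M(s))\to\Ext_R^{r-t}(M(r),M(t)).$$
\end{Lemma}

\begin{proof}
By composing such classes, we reduce to $t=s-1$. Apply the exact functor $P_2^{\circ(b-s)}\circ-\circ P_1^{\circ(a-s)}\circ\Gamma^{\circ(s-1)}$ to (\ref{ERes}). By Lemma~\ref{LCommute} we get, up to shifts, an extension
$$0\to M(s-1)\to N\to M(s)\to0,\qquad N=P_{2^{b-s}\,1\,2\,1^{a-s}}\circ\Gamma^{\circ(s-1)}.$$
Let $\eta$ be its class, and put $m:=r-s$. By Proposition~\ref{PMackey}, the long exact sequence for $\Ext^*_R(M(r),-)$ reduces to
$$0\to\Ext^m_R(M(r),M(s))\xrightarrow{\ \eta\ }\Ext_R^{m+1}(M(r),M(s-1))\to\Ext_R^{m+1}(M(r),N)\to0,$$
and its last term is free over $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
In view of Theorem~\ref{TBimodule}, only the composition remains to be found. Let $r\ge s\ge t$, $m:=r-s$ and $n:=s-t$. Through the isomorphisms $\iota$, composition becomes a degree zero map of $(\Lambda(t,t),\Lambda(r,r))$-bimodules
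$$\Lambda(s,t)\otimes_{\Lambda(s,s)}\Lambda(r,s)\to\Lambda(r,t).$$
Up to shift, the target is $S:=\Lambda_{b-r,m+n,t,a-r}$, and the source is
$$\Lambda_{n,t}\otimes_{\Lambda_s}\Lambda_{b-r,m,s,a-r}=\Lambda_{b-r,m,n,t,a-r}.$$
Under this identification, $g\otimes f$ is the numerator in (\ref{EDiamond}). The ring $\Lambda(t,t)\otimes\Lambda(r,r)$ acts on both sides through its surjection (\ref{EOnto}) onto $S$. So composition is an $S$-linear map $\Lambda_{b-r,m,n,t,a-r}\to S$, of degree
$$\omega(r,s)+\omega(s,t)-\omega(r,t)=-2mn.$$
By Lemma~\ref{LPartial} it is a scalar multiple of $\partial$. In other words, for some $c_{rst}\in\kk$,
$$\iota_{st}(g)\,\iota_{rs}(f)=c_{rst}\,\iota_{rt}(g\diamond f).$$

By (\ref{EDivided}), classes in Ext groups between the modules $M(r)$, $M(s)$, $M(t)$ are matrices with entries in $\CE_\theta$, and they compose by matrix multiplication. So the image of the map in Lemma~\ref{LSplit} lies in $c_{rst}\Ext_R^{r-t}(M(r),M(t))$. This image is a nonzero free direct summand, which forces $c_{rst}$ to be a unit.

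The product $\diamond$ is onto by Lemma~\ref{LPartial}. Hence Lemma~\ref{LRescale} applies with $o=0$, and the isomorphisms $c_{rs0}^{-1}\iota_{rs}$ carry $\diamond$ to the composition in $\CE_\theta$.
\end{proof}

\begin{thebibliography}{KKOP}

\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P.\,J. McNamara, Homological properties of finite-type Khovanov--Lauda--Rouquier algebras, \emph{Duke Math. J.} \textbf{163} (2014), 1353--1404.

\bibitem[BKS1]{BKS1} D. Buursma, A. Kleshchev and D.\,J. Steinberg, Resolutions of standard modules over KLR algebras of type $A$, arXiv:1906.11376.

\bibitem[BKS2]{BKS2} D. Buursma, A. Kleshchev and D.\,J. Steinberg, Some extension algebras for standard modules over KLR algebras of type $A$, arXiv:1906.11380.

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, arXiv:1304.0323.

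\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, Localizations for quiver Hecke algebras, arXiv:1901.09319.

\bibitem[Ka]{Kat} S. Kato, Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras, \emph{Duke Math. J.} \textbf{163} (2014), 619--663.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} \textbf{13} (2009), 309--347.

\bibitem[KLMS]{KLMS} M. Khovanov, A. Lauda, M. Mackaay and M. Sto\v si\'c, Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$, \emph{Mem. Amer. Math. Soc.} \textbf{219} (2012).

\bibitem[Ma]{Mac} I.\,G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mc]{Mc} P.\,J. McNamara, Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type, arXiv:1207.5860.

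\bibitem[R]{R} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem[So]{So} W. Soergel, Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen, \emph{J. Inst. Math. Jussieu} \textbf{6} (2007), 501--525.

\end{thebibliography}

\end{document}
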